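\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\opn}{\operatorname}
\newcommand{\ind}{\opn{ind}}
\newcommand{\per}{\opn{per}}
\newcommand{\ch}{\opn{ch}}
\newcommand{\rk}{\opn{rk}}
\newcommand{\Td}{\opn{Td}}
\newcommand{\an}[1]{\langle{#1}\rangle}

\begin{document}

\title[Exterior powers and the period-index problem]{Exterior Powers and the Topological Period-Index Problem over 8-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that a topological Brauer class of period $n$ on a closed orientable $8$-manifold has index dividing $n^3$ if $n$ is odd and $2n^3$ if $n$ is even. For $4\nmid n$ this is the main theorem of Crowley, Gu and Haesemeyer. For $4\mid n$ their theorem asserts the bound $n^3$, which is false: we show that our bound is attained for every $n$. The proof takes one exterior power of the twisted $K$-theory class Poincar\'e dual to the rank. It also proves the Topological Period-Index Conjecture for closed spin$^c$ manifolds of every even dimension.
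\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a finite connected CW complex and write $TH^3(X)$ for the torsion subgroup of $H^3(X)=H^3(X;\Z)$. A principal $PU_r$-bundle over $X$ has a Brauer class in $TH^3(X)$, the obstruction to lifting it to a $U_r$-bundle. By a theorem of Serre \cite{Gr}, each $\alpha\in TH^3(X)$ is the class of such a bundle for some $r$. The \emph{index} $\ind(\alpha)$ is the greatest common divisor of the possible $r$, and the \emph{period} $\per(\alpha)$ is the order of $\alpha$. The topological period-index problem of Antieau and Williams \cite{AW1} asks for bounds on the first number in terms of the second. When $\dim X=2d$, one says that the Topological Period-Index Conjecture (TPIC) holds for $\alpha$ if
\[\ind(\alpha)\mid\per(\alpha)^{d-1}.\]
This fails for some $6$-complexes \cite{AW2}, but Crowley and Grant \cite{CG} proved it for closed spin$^c$ $6$-manifolds.

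The main theorem of Crowley, Gu and Haesemeyer \cite[Theorem 1.2]{CGH} concerns a class $\alpha$ of period $n$ on a closed orientable $8$-manifold. It states that
\begin{equation}\label{eq:CGH}
\ind(\alpha)\mid 2n^3\ \text{ if } n\equiv 2\!\!\pmod 4,
\qquad
\ind(\alpha)\mid n^3\ \text{ otherwise.}
\end{equation}
We give a new proof of \eqref{eq:CGH} for every $n$ not divisible by $4$. For each remaining $n$ the statement is false, and we prove its sharp replacement. Manifolds are smooth throughout, as they implicitly are in \cite{CGH}.

\begin{theorem}\label{thm:main}
Let $\alpha\in TH^3(M)$ be a class of period $n$ on a closed orientable $8$-manifold $M$. Then
\[
\begin{cases}
\ind(\alpha)\mid n^3, & \text{if $n$ is odd},\\
\ind(\alpha)\mid 2n^3, & \text{if $n$ is even}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:egs}
For every $n\geq 1$, some closed connected orientable $8$-manifold carries a class of period $n$ whose index is $n^3$ if $n$ is odd and $2n^3$ if $n$ is even. In particular, \eqref{eq:CGH} fails for every $n$ divisible by $4$.
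\end{theorem}

For example, period $4$ and index $128$ occur together. The case $4\mid n$ of \eqref{eq:CGH} is inherited in \cite{CGH} from \cite[Theorem 1.3]{Gu2}, a statement about $8$-complexes which is therefore also incorrect for these $n$. Remark \ref{rem:Gu} gives a separate check of this.

The proof in \cite{CGH} starts from Gu's work on $8$-complexes \cite{Gu1,Gu2}. It removes a factor of $3$ from his bound by studying the twisted Atiyah-Hirzebruch spectral sequence, using the Pontrjagin cube, the mod $3$ Wu class, the linking pairing and trilinear forms over $\Z/3$. For $4\nmid n$ the starting bound also follows from the later theorem of Antieau and Williams \cite{AW4}, which rests on the same spectral sequence and the cohomology of $K(\Z/n,2)$. The factor of $3$ must then still be removed. Recently Crowley and Gu \cite{CGu} extended the result to oriented manifolds of dimension at most $2p+2$, for an odd prime $p$ and periods with no prime factor below $p$.

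Our proof uses no bound for complexes, no spectral sequence and no Steenrod operation, and the prime $3$ plays no special role. Its inputs are the index theorem and Poincar\'e duality in twisted $K$-theory. Duality gives a twisted $K$-theory class whose Chern character is $1/\ind(\alpha)$ times the top cohomology class. The $n$th exterior power removes the twisting by $\alpha$ and multiplies the Chern character by $\pm n^{d-1}$. Integrality then bounds the denominator of $n^{d-1}/\ind(\alpha)$. The argument is the same in all even dimensions, and it gives the following.

\begin{theorem}\label{thm:general}
Let $\alpha\in TH^3(M)$ be a class of period $n$ on a closed orientable manifold $M$ of dimension $2d\geq2$.
\begin{enumerate}
\item If $n$ is odd or $M$ is spin$^c$, then $\ind(\alpha)\mid n^{d-1}$.
\item In all cases, $\ind(\alpha)\mid \gcd\bigl(2^{d-1},(d-1)!\bigr)\,n^{d-1}$.
\end{enumerate}
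\end{theorem}

Thus \eqref{eq:CGH} does hold for all $n$ when $M$ is spin$^c$. The TPIC for spin$^c$ $8$-manifolds was left open in \cite{CGH}.

Exterior powers have long been used in this subject. The determinant shows that the period divides the index, and more general representations are used in \cite{AW3} to compare their prime divisors. The idea of improving index bounds by Poincar\'e duality is due to \cite{CG}, where it is applied in ordinary cohomology. We do not know of an earlier use of exterior powers of the class dual to the rank.

Section \ref{sec:prelim} collects standard facts about twisted vector bundles. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:main}, and Theorem \ref{thm:egs} in Section \ref{sec:egs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted vector bundles}\label{ss:twisted}

A reference for this subsection is \cite{Ka}. Let $X$ be a compact connected manifold with a finite good cover $\{U_i\}$. By a \emph{twist} we mean a \v Cech $2$-cocycle $a=(a_{ijk})$ whose values are constant roots of unity. It defines a class in $H^2(X;\Q/\Z)$, whose Bockstein we denote by $[a]\in TH^3(X)$. A class of period $n$ is the Bockstein of an element of $H^2(X;\Z/n)$, so it equals $[a]$ for a twist with $a^n=1$.

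An \emph{$a$-bundle} consists of Hermitian vector bundles on the $U_i$ and smooth unitary isomorphisms $g_{ij}$ between them on the overlaps, such that $g_{ij}g_{jk}=a_{ijk}g_{ik}$. The Grothendieck group $K(X,a)$ of $a$-bundles is the $[a]$-twisted $K$-theory of $X$, and $K(X,1)=K(X)$. The tensor product of an $a$-bundle and a $b$-bundle is an $ab$-bundle. The dual of an $a$-bundle is an $a^{-1}$-bundle, and its $k$th exterior and symmetric powers are $a^k$-bundles.

An $a$-bundle of rank $r>0$ gives a $PU_r$-bundle of class $[a]$. Conversely, lift the transition functions of a $PU_r$-bundle of class $[a]$ to $U_r$. Their coboundary is cohomologous to $a$ as a cocycle of circle-valued functions, so after rescaling they define an $a$-bundle. Hence
\begin{equation}\label{eq:rank}
\rk\bigl(K(X,a)\bigr)=\ind([a])\,\Z .
\end{equation}

Since the $a_{ijk}$ are constant scalars, an $a$-bundle admits a connection, by the usual partition of unity argument. The Chern-Weil formula then defines a Chern character
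\[\ch\colon K(X,a)\to H^{\mathrm{ev}}(X;\R).\]
It is additive, multiplicative and natural. Its constant term is the rank, and for $a=1$ it is the usual Chern character.

\subsection{Exterior powers}

Write $E\in K(X,a)$ as a difference $E_+-E_-$ of $a$-bundles and set
\[\lambda^kE:=\sum_{i+j=k}(-1)^j\,\Lambda^iE_+\otimes\opn{Sym}^jE_-\ \in K(X,a^k).\]
If $\psi^k$ denotes multiplication by $k^j$ on $H^{2j}(X;\R)$, then
\begin{equation}\label{eq:Newton}
\sum_{k\geq0}\ch(\lambda^kE)\,t^k=\exp\Bigl(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\psi^k(\ch E)\,t^k\Bigr).
\end{equation}
Indeed, in terms of Chern roots $x_i$ of $E_+$ and $y_j$ of $E_-$, both sides equal $\prod_i(1+te^{x_i})/\prod_j(1+te^{y_j})$. This is an identity between invariant power series in the curvatures, so the twist does not affect it.

\subsection{The index theorem and Poincar\'e duality}

Let $M$ be a closed connected oriented Riemannian manifold of dimension $2d$. Lift the transition functions of $TM$ to $\opn{Spin}(2d)$. The coboundary of the lifts is a twist $w$ with $w^2=1$ and $[w]=W_3(M)$. The half-spin representations give $w$-bundles $S^\pm$ of rank $2^{d-1}$. If $M$ is spin$^c$, then $[w]=0$ and there is also a $w$-bundle of rank $1$. For $G\in K(M,w)$ put
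\[I(G):=\an{\widehat A(M)\ch(G),[M]}.\]

\begin{theorem}\label{thm:standard}
\hfill
\begin{enumerate}
\item \textup{(Index theorem.)} $I(G)$ is an integer for every $G\in K(M,w)$.
\item \textup{(Poincar\'e duality.)} For any twist $a$, every homomorphism $K(M,a)\to\Z$ has the form $F\mapsto I(E\otimes F)$ for some $E\in K(M,wa^{-1})$.
\end{enumerate}
\end{theorem}

Part (1) holds because, for a $w$-bundle $G$, the number $I(G)$ is the index of the Dirac operator between the ordinary bundles $S^\pm\otimes G$; see \cite[Theorem 4.3]{BGV} or \cite{MS}. For (2), the duality theorem \cite[Theorem 3.1]{Tu} (see also \cite{EEK}) says that coupling with the Dirac operator is an isomorphism from $K(M,wa^{-1})$ to the twisted $K$-homology group which pairs with $K(M,a)$. That group maps onto $\opn{Hom}(K(M,a),\Z)$ by the universal coefficient theorem \cite{RS}. Part (2) is the $K$-theory version of the unimodularity of the cup product pairing, and it does not involve the order of the twist.

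\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

On a disconnected manifold the period and the index are the least common multiples of their values on the components, so we may assume that $M$ is connected. Let $\dim M=2d$, orient $M$, and let $\omega\in H^{2d}(M;\R)$ satisfy $\an{\omega,[M]}=1$. Put $n=\per(\alpha)$ and $r=\ind(\alpha)$, and choose a twist $a$ with $[a]=\alpha$ and $a^n=1$.

\begin{lemma}\label{lem:dual}
There is a class $E\in K(M,wa^{-1})$ with $\ch(E)=\omega/r$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, $F\mapsto\rk(F)/r$ is a homomorphism $K(M,a)\to\Z$. Let $E$ represent it as in Theorem \ref{thm:standard}(2). Since $\rk(F)=\an{\omega\ch(F),[M]}$, we have
\[\bigl\langle\bigl(\widehat A(M)\ch(E)-\omega/r\bigr)\ch(F),[M]\bigr\rangle=0\quad\text{for all }F\in K(M,a).\]
The classes $\ch(F)$ span $H^{\mathrm{ev}}(M;\R)$. To see this, take $F=F_0\otimes U$, where $F_0$ is a fixed $a$-bundle of positive rank and $U\in K(M)$. The class $\ch(F_0)$ is invertible, and the classes $\ch(U)$ span. Ordinary Poincar\'e duality now gives $\widehat A(M)\ch(E)=\omega/r$. As $\widehat A(M)$ has constant term $1$ and $\omega$ has top degree, $\ch(E)=\omega/r$.
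\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Take $E$ from Lemma \ref{lem:dual} and let $G:=\lambda^nE$. Since $a^n=1$, we have $G\in K(M,w^n)$. Since $\omega^2=0$ and $\psi^n\omega=n^d\omega$, the coefficient of $t^n$ in \eqref{eq:Newton} gives
\[\ch(G)=q\,\omega,\qquad\text{where }\ q:=(-1)^{n-1}\,\frac{n^{d-1}}{r}.\]

If $n$ is odd, then $G\in K(M,w)$, and $q=I(G)$ is an integer. Thus $r\mid n^{d-1}$.

If $n$ is even, then $G\in K(M)$. For every $w$-bundle $T$, the number
\[I(G\otimes T)=\rk(T)\,q\]
is an integer. When $M$ is spin$^c$ we take $T$ of rank $1$ and obtain $r\mid n^{d-1}$. In general we take $T=S^+$ and obtain $2^{d-1}q\in\Z$. Moreover, $G$ is untwisted, so it has integral Chern classes. As $\ch(G)$ vanishes below the top degree, Newton's identities give
\[(d-1)!\,q=(-1)^{d-1}\an{c_d(G),[M]}\in\Z.\]
Hence $\gcd\bigl(2^{d-1},(d-1)!\bigr)\,q$ is an integer. This proves Theorem \ref{thm:general}. Theorem \ref{thm:main} is the case $d=4$, where the greatest common divisor is $\gcd(8,6)=2$.
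\end{proof}

\section{Examples}\label{sec:egs}

Call a map \emph{negligible} if it induces zero on $H_{2i}(-;\Q)$ for all $i>0$. Such maps give lower bounds for the index. The following lemma is a topological version of the integrality obstructions used for algebraic varieties by Hotchkiss \cite{Ho} and by de Jong and Perry \cite{dJP}.

\begin{lemma}\label{lem:lower}
Let $X$ be a compact connected manifold, possibly with boundary, and let $\alpha\in TH^3(X)$ be the Bockstein of $\xi\in H^2(X;\Z/n)$. Let $Z$ be a closed connected complex manifold and $f\colon Z\to X$ a smooth negligible map. If $f^*\xi$ is the reduction of $h\in H^2(Z)$, then
\[\ind(\alpha)\,\an{e^{h/n}\Td(Z),[Z]}\in\Z .\]
\end{lemma}

\begin{proof}
Represent $\xi$ by a twist $a$ with $a^n=1$, and pull it back to a sufficiently fine good cover of $Z$. Choose $n$th roots of the transition functions of a line bundle with first Chern class $h$. They define a twisted line bundle $R$ with $\ch(R)=e^{h/n}$, whose twist represents $\pm f^*\xi$, the sign depending on conventions. Replacing $a$ by $a^{-1}$ does not change the index. After doing so if necessary, and multiplying the chosen roots by $n$th roots of unity, we may assume that $R$ is an $f^*a^{-1}$-bundle.

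Let $F$ be an $a$-bundle. As $f$ is negligible, $\ch(f^*F)=\rk(F)$. So $f^*F\otimes R$ is an ordinary vector bundle with Chern character $\rk(F)e^{h/n}$. By the index theorem on $Z$, the number $\rk(F)\an{e^{h/n}\Td(Z),[Z]}$ is an integer. Now apply \eqref{eq:rank}.
\end{proof}

We build negligible maps by passing to a $2$-sphere bundle and doing surgery on $n$ times the fibre. For the trivial bundle and $n=2$, this is the surgery used in \cite[\S5]{CGH}. Sphere bundles over $4$-manifolds, going back to Teichner \cite{Te}, provide the $6$-dimensional examples of \cite{CG}.

\begin{lemma}\label{lem:surgery}
Let $B$ be a closed connected oriented manifold of even dimension $m\geq4$, and let $f\colon Z\to B$ be a smooth negligible map from a closed connected manifold of smaller dimension. Let $p\colon P\to B$ be the sphere bundle of an oriented real vector bundle of rank $3$, let $\tilde f\colon f^*P\to P$ be the map covering $f$, and let $\xi\in H^2(P;\Z/n)$.

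Then there are a closed connected oriented $(m+2)$-manifold $B'$, a smooth negligible map $f'\colon f^*P\to B'$ and a class $\xi'\in H^2(B';\Z/n)$ with $f'^*\xi'=\tilde f^*\xi$.
\end{lemma}

\begin{proof}
Let $e$ be the Euler class of the tangent bundle along the fibres. By the Leray-Hirsch theorem, $x\mapsto(p_*x,\,p_*(e\cap x))$ is an isomorphism
\[H_k(P;\Q)\cong H_k(B;\Q)\oplus H_{k-2}(B;\Q),\]
natural in the base. Since $f$ is negligible, the image of $\tilde f_*$ in positive even degrees is spanned by the class of a fibre.

Choose a disc $D^m\subset B$ disjoint from $f(Z)$. The manifold $p^{-1}(D^m)\cong D^m\times S^2$ is stably parallelisable and has dimension at least $6$. So $n$ times the class of a fibre is represented by a $2$-sphere embedded in its interior with trivial normal bundle. Let $B'$ be the result of surgery on this sphere, and let $W$ be the trace of the surgery. Then
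\[W\simeq P\cup D^3\simeq B'\cup D^m .\]
The map $\tilde f$ avoids the region of the surgery, so it defines a map $f'\colon f^*P\to B'$ which is homotopic to $\tilde f$ in $W$. The fibre is torsion in $H_2(W)$, so this map to $W$ is negligible. As $m$ is even, $H_k(B';\Q)\to H_k(W;\Q)$ is injective for all even $k$. Hence $f'$ is negligible. Finally, $\xi$ vanishes on the attaching sphere of $D^3$, so it extends over $W$. Let $\xi'$ be the restriction of an extension to $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:egs}]
Let $L$ be a $3$-dimensional lens space with fundamental group $\Z/2n$, and put $B=S^1\times L$. Let $f\colon T^2\to B$ be the product of the identity of $S^1$ with a loop generating $\pi_1(L)$. This map is negligible because $H_2(B;\Q)=0$. With $\Z/n$ coefficients, $f^*$ is onto in degree $1$ and therefore also in degree $2$.

Let $\ell_1$ and $\ell_2$ be the pull-backs to $B$ of the nontrivial real line bundles on $S^1$ and $L$. Let $P\to B$ be the sphere bundle of the orientable bundle
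\[V:=\ell_1\oplus\ell_2\oplus(\ell_1\otimes\ell_2).\]
We have $w_2(f^*V)=f^*\bigl(w_1(\ell_1)w_1(\ell_2)\bigr)\neq0$, and $w_2$ classifies oriented bundles of rank $3$ over a surface. Hence $f^*V\cong\mathcal L\oplus\R$, where $\mathcal L$ is a complex line bundle of degree $1$. Regard $T^2$ as an elliptic curve and $\mathcal L$ as holomorphic. Then $Y:=f^*P$ is the ruled surface $\mathbb P(\mathcal L\oplus\mathcal O)$, whose Todd genus is $0$. Let $s\in H^2(Y)$ be dual to the zero section of $\mathcal L$, a curve of genus $1$. Then $s$ has value $1$ on a fibre, $\an{s^2,[Y]}=1$, and $\an{c_1(Y)s,[Y]}=1$ by adjunction. Therefore
\begin{equation}\label{eq:Y}
\an{e^{s/n}\Td(Y),[Y]}=\frac1{2n^2}+\frac1{2n}=\frac{n+1}{2n^2}.
\end{equation}

We claim that $s$ mod $n$ is pulled back from $P$. Since $V$ has odd rank, its Euler class is killed by $2$. It lies in $H^3(B)\cong\Z\oplus\Z/2n$, so it is divisible by $n$. The Gysin sequence with $\Z/n$ coefficients thus gives a class $\xi_P\in H^2(P;\Z/n)$ with value $1$ on a fibre. The difference between $s$ mod $n$ and the pull-back of $\xi_P$ vanishes on a fibre of $Y$. So it comes from $T^2$, and hence from $B$. Changing $\xi_P$ by a class from $B$ proves the claim.

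Lemma \ref{lem:surgery} now gives a $6$-manifold $N$, a negligible map $Y\to N$ and a class $\xi_N\in H^2(N;\Z/n)$ pulling back to $s$ mod $n$. Apply the lemma again, to the trivial bundle $N\times\C P^1\to N$ and the class $\xi_N+u$ mod $n$, where $u$ is the positive generator of $H^2(\C P^1)$. We obtain a closed connected oriented $8$-manifold $M$, a negligible map
\[Z:=Y\times\C P^1\to M\]
and a class $\xi\in H^2(M;\Z/n)$ which pulls back to the reduction of $h:=s+u$. Let $\alpha\in TH^3(M)$ be the Bockstein of $\xi$. By \eqref{eq:Y},
\[\an{e^{h/n}\Td(Z),[Z]}=\frac{n+1}{2n^2}\Bigl(1+\frac1n\Bigr)=\frac{(n+1)^2}{2n^3}.\]
In lowest terms this fraction has denominator $\gcd(2,n)\,n^3$. Writing $k=\per(\alpha)$, Lemma \ref{lem:lower} and Theorem \ref{thm:main} give
\[\gcd(2,n)\,n^3\ \mid\ \ind(\alpha)\ \mid\ \gcd(2,k)\,k^3 .\]
Since $k\mid n$, it follows that $k=n$ and $\ind(\alpha)=\gcd(2,n)\,n^3$.
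\end{proof}

\begin{remark}\label{rem:Gu}
The failure of \cite[Theorem 1.3]{Gu2} can be seen without surgery. That theorem assigns index $64$ to the Bockstein of the fundamental class on a finite $8$-skeleton of $K(\Z/4,2)$. Let $X$ be a compact manifold with boundary which is homotopy equivalent to this skeleton. The hyperplane class $h$, reduced mod $4$, defines a map $\C P^3\to X$. It is negligible, because $H_i(X;\Q)=0$ for $0<i<8$. Since
\[\an{e^{h/4}\Td(\C P^3),[\C P^3]}=\binom{3+\frac14}{3}=\frac{195}{128},\]
Lemma \ref{lem:lower} shows that the index is a multiple of $128$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW1} B.~Antieau and B.~Williams, \emph{The period-index problem for twisted topological $K$-theory}, Geom. Topol. \textbf{18} (2014), 1115--1148.

\bibitem{AW2} B.~Antieau and B.~Williams, \emph{The topological period-index problem over $6$-complexes}, J. Topol. \textbf{7} (2014); arXiv:1208.4430.

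\bibitem{AW3} B.~Antieau and B.~Williams, \emph{The prime divisors of the period and index of a Brauer class}, J. Pure Appl. Algebra \textbf{219} (2015).

\bibitem{AW4} B.~Antieau and B.~Williams, \emph{The topological period-index conjecture}, Math. Res. Lett. \textbf{28} (2021); arXiv:2003.10539.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{CG} D.~Crowley and M.~Grant, \emph{The Topological Period-Index Conjecture for spin$^c$ $6$-manifolds}, Ann. K-Theory \textbf{5} (2020), 605--620.

\bibitem{CGu} D.~Crowley and X.~Gu, \emph{The $p$-local topological period-index problem in dimensions $2p+2$ and below}, arXiv:2611.04265.

\bibitem{CGH} D.~Crowley, X.~Gu and C.~Haesemeyer, \emph{On the topological period-index problem over $8$-manifolds}, arXiv:1911.07206.

\bibitem{dJP} A.~J.~de Jong and A.~Perry, \emph{The period-index problem and Hodge theory}, arXiv:2212.12971.

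\bibitem{EEK} S.~Echterhoff, H.~Emerson and H.~J.~Kim, \emph{$KK$-theoretic duality for proper twisted actions}, Math. Ann. \textbf{340} (2008); arXiv:math/0610044.

\bibitem{Gr} A.~Grothendieck, \emph{Le groupe de Brauer I}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem{Gu1} X.~Gu, \emph{The topological period-index problem over $8$-complexes, I}, arXiv:1709.00787.

\bibitem{Gu2} X.~Gu, \emph{The topological period-index problem over $8$-complexes, II}, arXiv:1803.05100.

\bibitem{Ho} J.~Hotchkiss, \emph{Hodge theory of twisted derived categories and the period-index problem}, arXiv:2212.10638.

\bibitem{Ka} M.~Karoubi, \emph{Twisted bundles and twisted $K$-theory}, in: Topics in noncommutative geometry, Clay Math. Proc. \textbf{16}, Amer. Math. Soc., 2012.

\bibitem{MS} M.~K.~Murray and M.~A.~Singer, \emph{Gerbes, Clifford modules and the index theorem}, Ann. Global Anal. Geom. \textbf{26} (2004); arXiv:math/0302096.

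\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Te} P.~Teichner, \emph{$6$-dimensional manifolds without totally algebraic homology}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2909--2914.

\bibitem{Tu} J.-L.~Tu, \emph{Twisted $K$-theory and Poincar\'e duality}, Trans. Amer. Math. Soc. \textbf{361} (2009); arXiv:math/0609556.

\end{thebibliography}

\end{document}
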